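\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sg}{\mathsf g}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[The Chern correspondence for principal 2-bundles]{A Short Proof of the Chern Correspondence for Principal 2-Bundles}
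\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chern correspondence identifies holomorphic structures on a bundle with certain unitary connections. Tellez-Dominguez extended it to principal bundles whose structure group is a Lie 2-group such as String$(n)$. We give a shorter, self-contained proof of this extension, of its bicategorical form, and of the complexification theorem for multiplicative gerbes on which it rests. The proof uses neither the cohomology of classifying spaces nor cocycle descriptions of 2-bundles. We find the canonical curving of a multiplicative gerbe by splitting one tensor into its symmetric and skew parts, and we reduce the correspondence to the type decomposition of a 2-form on the base.
\end{abstract}

\maketitle
\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}

Let $P_h$ be a principal bundle with compact structure group over a complex manifold $(X,J)$. A holomorphic structure on its complexification amounts to a connection on $P_h$ with curvature of type $(1,1)$ \cite{KM,Singer}, and this is what allows one to study holomorphic bundles by gauge theory. In higher gauge theory the structure group becomes a central extension of a compact connected Lie group $K$ by $BT_\R$, where $T_\R$ is a torus. Such an extension is described by a multiplicative $T_\R$-gerbe $\cK$ over $K$ \cite{CJMSW,SP}.

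Write $j:K\to G$ and $T_\R\to T$ for the complexifications, and $\cK^\C$ for $\cK$ regarded as a $T$-gerbe. The next two theorems are due to Tellez-Dominguez \cite{TD}. The first supplies the complex structure group (see Theorem \ref{th:cx}).

\begin{theorem}\label{th:cxintro}
Up to isomorphism, exactly one holomorphic multiplicative $T$-gerbe $\cG$ over $G$ with holomorphic connective structure satisfies $j^*\cG\cong\cK^\C$ as smooth multiplicative gerbes.
\end{theorem}

Each $\cK$-bundle then has a complexification, which is a $\cG$-bundle. It also has a connective structure, unique up to isomorphism, and we fix one. An enhanced connection consists of a connection $(A_h,B_h)$, with curvature $(F_{A_h},H_h)$, and a symmetric $\ft_\R$-valued 2-tensor $\sg$ on $X$. The main theorem is the following.

\begin{theorem}\label{th:chernintro}
For a $\cK$-bundle $\cP_h$ over $X$, the holomorphic structures with holomorphic connective structure on the complexification correspond bijectively to the enhanced connections $(A_h,B_h,\sg)$ on $\cP_h$ that solve
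\begin{equation}\label{eq:main}
\sg^{0,2}=0,\qquad F_{A_h}^{0,2}=0,\qquad H_h=d^c\big(\sg(J\cdot,\cdot)\big).
\end{equation}
\end{theorem}

The purpose of this article is to simplify the proof. Theorem \ref{th:chern} and Corollary \ref{cor:chern} recover the precise statements \cite[Theorem 5.7, Corollary 5.11]{TD}, including the variant without holomorphic connective structures and the equivalences of bicategories. We use the definitions of \cite{TD} and none of its results.

The original proof builds $\cG$ and its canonical curving from sheaf cohomology on the semi-simplicial manifold $BG_\bullet$, Bott's theorem \cite{Bott}, and an obstruction class in $H^4(BG,T)$. It constructs connections from cocycle data on semi-simplicial covers, shows that they form a torsor for a non-abelian group, and describes holomorphic structures as orbits of a subgroup. We replace these steps by three direct arguments.
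\begin{enumerate}
\item The mixed part of the curvature of the product of a multiplicative gerbe is a 2-tensor on the group. Exactly one curving makes this tensor symmetric. Its properties follow because a tensor that is both symmetric and skew is zero.
\item The curvatures of $\cK$ and of its product are given by formulas that make sense on $G\cong K\times\R^d$. We extend the gerbe, the product and the associator in turn, with these curvatures.
\item We fix the ordinary Chern connection first. Its Chern--Simons terms then drop out by type, and both sides of Theorem \ref{th:chernintro} become the same equation for one 2-form on $X$.
\end{enumerate}
The external inputs are the Poincar\'e and Dolbeault lemmas, basic \v Cech theory (homotopy invariance and the gluing of gerbes), the polar decomposition of $G$, and the classical Chern correspondence.

Several ingredients come from earlier work. The case $K=\{1\}$ goes back to Chatterjee \cite{Chat} and Gualtieri \cite{Gual}, and there is an analogue for string algebroids \cite{GRT}. From \cite{TD} we keep the use of semiconnections, the observation about the type of the Chern--Simons terms, the formula $B_h-i\omega$ with its linear algebra, and the idea of exploiting the homotopy equivalence $K\subset G$. Formulas for the canonical curving, whose verification is left as a computation, appear in \cite[Remark 3.5]{TD}; the tensor in (1) is a variant of them. Connections on multiplicative gerbes and on string structures were developed by Waldorf \cite{WalMult,WalString}, and holomorphic gerbes on reductive groups by Brylinski \cite{BryCx} and Upmeier \cite{Upm}. For later work on moduli spaces and on higher connections, see \cite{TDthesis} and \cite{WalAdj}.

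Section \ref{sec:back} collects the background. Section \ref{sec:cx} constructs the canonical curving and proves Theorem \ref{th:cxintro}. Section \ref{sec:bun} treats connections on principal 2-bundles, and Section \ref{sec:chern} proves Theorem \ref{th:chernintro}. Appendix \ref{ap} gives our \v Cech conventions and proves two standard lemmas on gerbes.

\section{Background on gerbes and principal bundles}\label{sec:back}

In this section $G$ and $T$ are any Lie groups with $T$ abelian, and $\fg$, $\ft$ are their Lie algebras. We write $\Omega^k(M)$ for $\ft$-valued forms. Maps are named by their values, so that $(g_1g_2)^*$ is pullback by multiplication. When $M$ and $T$ are complex, $\Fil^q$ is the span of the forms of type $(r,s)$ with $r\geq q$. It is preserved by $d$ and by holomorphic pullback. We always take $q\in\{1,2\}$ and write $\equiv$ for equality modulo $\Fil^q$.

\subsection{Gerbes}

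The following facts about $T$-gerbes on $M$ are immediate from the definitions in Appendix \ref{ap}.
\begin{itemize}
\item Connective structures, curvings and connections on isomorphisms exist, by partitions of unity. The curvings form an affine space over $\Omega^2(M)$, and the connections on an isomorphism form one over $\Omega^1(M)$. A curving $B$ has a closed curvature $dB\in\Omega^3(M)$.
\item An isomorphism with connection $(\cL,B)\to(\cL',B')$ has a curvature in $\Omega^2(M)$, which we denote by $B'-B$. It depends on the curvings as the notation suggests, and its differential is $dB'-dB$.
\item A 2-isomorphism between isomorphisms with connection has a \emph{defect} in $\Omega^1(M)$, the difference of the two connections. It is \emph{flat} if the defect vanishes, and then the two curvatures agree.
\item Curvatures and defects commute with pullback and are additive under compositions and tensor products.
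\end{itemize}

In the complex case we say \emph{1-holomorphic} for holomorphic, and \emph{2-holomorphic} for holomorphic with holomorphic connective structure. Isomorphisms of 2-holomorphic gerbes carry holomorphic connections, and their 2-isomorphisms are flat.

A \emph{$q$-semiconnection} on a smooth gerbe is a connective structure with a curving $B$ such that $dB\equiv0$, where all forms and equations are taken modulo $\Fil^q$. Isomorphisms of gerbes with $q$-semiconnection carry connections modulo $\Fil^q$ of curvature $\equiv0$, and 2-isomorphisms have defect $\equiv0$. For $q=2$ the 1-forms are unaffected by the quotient. By Lemma \ref{lem:dolb}, $q$-holomorphic gerbes are equivalent to smooth gerbes with $q$-semiconnection.

\subsection{Forms on principal bundles}

Let $\pi:P\to M$ be a principal $G$-bundle. For a form $\tau$ on $G^n$ or on $P\times G^n$, respectively, put
\begin{align*}
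\delta\tau&=(g_2,\dots,g_{n+1})^*\tau-(g_1g_2,g_3,\dots)^*\tau+\dots+(-1)^{n+1}(g_1,\dots,g_n)^*\tau,\\
\delta\tau&=(pg_1,g_2,\dots)^*\tau-(p,g_1g_2,\dots)^*\tau+\dots+(-1)^{n+1}(p,g_1,\dots,g_n)^*\tau.
\end{align*}

\begin{lemma}[{\cite[\S8]{Mur}}]\label{lem:desc}
The sequence
\[
0\to\Omega^k(M)\xrightarrow{\pi^*}\Omega^k(P)\xrightarrow{\delta}\Omega^k(P\times G)\xrightarrow{\delta}\Omega^k(P\times G^2)\to\cdots
\]
is exact. If $P$ is holomorphic, it is also exact modulo $\Fil^q$.
\end{lemma}
\begin{proof}
The coordinates $(p,pg_1,pg_1g_2,\dots)$ identify $P\times G^n$ with the $(n+1)$-fold fibre product of $P$, and $\delta$ with the alternating sum over omitted entries. Take local sections $s_a$ and a subordinate partition of unity $\chi_a$ on $M$. If $\iota_a$ inserts $s_a$ as first entry, then $\sum_a\chi_a\iota_a^*$ is a contracting homotopy. In the holomorphic case the sequence is a direct sum over types, so each summand is exact.
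\end{proof}

Let $\langle\cdot,\cdot\rangle:\fg\otimes\fg\to\ft$ be symmetric and $\Ad$-invariant, let $\theta^L,\theta^R$ be the Maurer--Cartan forms, and let $A$ be a connection on $P$. Set
\begin{align*}
\mu&=\tfrac16\langle\theta^L\wedge[\theta^L\wedge\theta^L]\rangle,&
\nu&=-\langle g_1^*\theta^L\wedge g_2^*\theta^R\rangle,\\
CS(A)&=\langle F_A\wedge A\rangle-\tfrac16\langle A\wedge[A\wedge A]\rangle,&
R(A)&=\langle p^*A\wedge g^*\theta^R\rangle.
\end{align*}
These forms obey the following classical identities.

\begin{lemma}\label{lem:cs}
We have $\delta CS(A)=dR(A)-g^*\mu$ and $\delta R(A)=-(g_1,g_2)^*\nu$. Moreover $d\mu=0$, $d\nu=-\delta\mu$ and $\delta\nu=0$.
\end{lemma}
\begin{proof}
Put $a=p^*A$ and $t=g^*\theta^R$. Then $(pg)^*A=\Ad(g^{-1})(a+t)$, so
\[
\delta CS(A)=\big\langle(p^*F_A-\tfrac12[a\wedge a])\wedge t\big\rangle-\tfrac12\langle a\wedge[t\wedge t]\rangle-g^*\mu=d\langle a\wedge t\rangle-g^*\mu,
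\]
because $dt=\frac12[t\wedge t]$. With $t_r=g_r^*\theta^R$,
\[
\delta R(A)=\langle(\Ad(g_1^{-1})a+g_1^*\theta^L)\wedge t_2\rangle-\langle a\wedge(t_1+\Ad(g_1)t_2)\rangle+\langle a\wedge t_1\rangle=\langle g_1^*\theta^L\wedge t_2\rangle.
\]
The form $\mu$ is bi-invariant, hence closed. The last two identities are the first two for $P=G$ and $A=\theta^L$, where $CS(A)=-\mu$ and $R(A)=-\nu$.
\end{proof}

\subsection{Multiplicative gerbes}

\begin{definition}
A \emph{multiplicative $T$-gerbe} consists of a $T$-gerbe $\cG$ on $G$, an isomorphism $m:g_1^*\cG\otimes g_2^*\cG\to(g_1g_2)^*\cG$, and a 2-isomorphism $\alpha$ between the two triple products over $G^3$, subject to the pentagon identity over $G^4$. A \emph{connective structure} is one on the gerbe $\cG$ together with a connection on $m$ that makes $\alpha$ flat.

An \emph{isomorphism} is an isomorphism of gerbes $\varphi:\cG\to\cG'$ with a 2-isomorphism $\alpha^\varphi:\varphi\circ m\Rightarrow m'\circ(\varphi\otimes\varphi)$ over $G^2$ that intertwines $\alpha$ and $\alpha'$. A \emph{connection} on it is a connection on $\varphi$ that makes $\alpha^\varphi$ flat.
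\end{definition}

\begin{remark}\label{rk:lift}
The same definition can be made with $q$-holomorphic gerbes, or with gerbes with $q$-semiconnection, and the two versions are equivalent. Indeed, the equivalence of Lemma \ref{lem:dolb} commutes with pullbacks and tensor products. We may therefore replace first the gerbe by an isomorphic $q$-holomorphic one, and then $m$ by a 2-isomorphic $q$-holomorphic one, transporting the remaining data each time. After this, $\alpha$ is automatically holomorphic and still satisfies the pentagon identity. Isomorphisms and 2-isomorphisms are treated by the last steps of the same procedure.
\end{remark}

\section{Canonical curvings and complexification of multiplicative gerbes}\label{sec:cx}

\subsection{The canonical curving}

We begin with the result that makes it possible to define connections on 2-bundles (compare \cite[Theorem 3.4]{TD}). The groups $G$ and $T$ are still arbitrary.

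\begin{proposition}\label{prop:MC}
Let $\cG$ be a multiplicative gerbe with connective structure. There is a unique pair consisting of a curving $\Theta$ and an invariant symmetric pairing $\langle\cdot,\cdot\rangle$ such that $m$ has curvature $\nu$. It satisfies $d\Theta=\mu$. If $\cG$ is 2-holomorphic, then the pairing is complex bilinear and the local forms of $\Theta$ have type $(2,0)$.
\end{proposition}
\begin{proof}
Take any curving $\Theta$, and let $\tau=(g_1g_2)^*\Theta-g_1^*\Theta-g_2^*\Theta$ be the curvature of $m$. Since $\alpha$ is flat, $\delta\tau=0$. Let $u,v,w$ be tangent vectors at $g_1,g_2,g_3$, and write $\tau(u|v)=\tau((u,0),(0,v))$. Evaluating $\delta\tau$ on the three pairs taken from $(u,0,0)$, $(0,v,0)$, $(0,0,w)$ gives
\begin{align*}
\tau(ug_2|w)&=\tau(u|g_2w),\\
\tau_{(g_1g_2,g_3)}\big((ug_2,0),(g_1v,0)\big)&=\tau(u|vg_3)-\tau(u|v),\\
\tau_{(g_1,g_2g_3)}\big((0,vg_3),(0,g_2w)\big)&=\tau(g_1v|w)-\tau(v|w).
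\end{align*}
Define a 2-tensor on $G$ by $\beta(x,y)=\tau(x|g^{-1}y)$ for $x,y\in T_gG$. The first identity says that $\tau(u|v)=\beta(ug_2,g_1v)$. The other two become
\begin{equation}\label{eq:symskew}
\begin{split}
\tau_{(g,h)}\big((x,0),(y,0)\big)&=\beta(xh,yh)-\beta(x,y),\\
\tau_{(h,g)}\big((0,x),(0,y)\big)&=\beta(hx,hy)-\beta(x,y).
\end{split}
\end{equation}
Adding $b\in\Omega^2(G)$ to $\Theta$ adds $b$ to $\beta$. Hence exactly one curving makes $\beta$ symmetric. For this curving the left sides of \eqref{eq:symskew} are skew in $x,y$ and the right sides are symmetric, so all of them vanish. Thus $\beta$ is bi-invariant and $\tau$ has only its mixed part $\tau(u|v)=\beta_1(g_1^{-1}u,vg_2^{-1})$. That is, $\tau=\nu$ for $\langle\cdot,\cdot\rangle=-\beta_1$. Conversely, $\tau=\nu$ forces $\beta=-\langle\theta^L\otimes\theta^L\rangle$, which is symmetric. This proves uniqueness.

By Lemma \ref{lem:cs}, the form $\kappa=d\Theta-\mu$ satisfies $\delta\kappa=0$. Evaluating on $(u,0),(0,v),(0,v')$ gives $\kappa(ug_2,g_1v,g_1v')=0$, so $\kappa=0$.

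If $\cG$ is 2-holomorphic, a partition of unity gives an initial curving of type $(2,0)$. Then $\tau$ has type $(2,0)$, so $\beta$ and its symmetric and skew parts are complex bilinear. The last assertion follows.
\end{proof}

In the 2-holomorphic case $\Theta$ therefore represents the $q$-semiconnection of $\cG$, for both values of $q$.

\subsection{Compact groups}

Over a compact group, connective structures are obtained by the usual averaging argument, applied once on each side.

\begin{proposition}\label{prop:avg}
Let $K$ be compact. Every multiplicative gerbe over $K$ has a connective structure. If two such gerbes have connective structures, every isomorphism between them has a connection.
\end{proposition}
\begin{proof}
We first show that every $\tau\in\Omega^1(K^n)$ with $\delta\tau=0$ and $n\geq2$ is $\delta$-exact. For fixed $k\in K$ put $\sigma_k=(k,g_1,\dots,g_{n-1})^*\tau$. Restricting $\delta\tau=0$ to $\{k\}\times K^n$ gives
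\[
\tau-\delta\sigma_k=(kg_1,g_2,\dots,g_n)^*\tau-(k,g_2,\dots,g_n)^*\tau.
\]
Integrate against the Haar probability measure. On vectors with zero first component the two terms on the right cancel, so $\tau$ is cohomologous to
\[
(v_1,\dots,v_n)\mapsto\int_K\tau(kv_1,0,\dots,0)\,dk.
\]
Symmetrically, $\tau$ is cohomologous to $\int_K\tau(0,\dots,0,v_nk)\,dk$. As $n\geq2$, applying one operation after the other gives zero.

Now choose any connective structure on the gerbe and any connection on $m$. The defect of $\alpha$ lies in $\Omega^1(K^3)$ and is $\delta$-closed by the pentagon identity. Adding $\xi$ to the connection on $m$ changes it by $\pm\delta\xi$, so it can be removed. Likewise, for any connection on $\varphi$ the defect of $\alpha^\varphi$ is a $\delta$-closed element of $\Omega^1(K^2)$, and we remove it by changing that connection.
\end{proof}

\subsection{Complexification}

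Let $K,G,T_\R,T$ and $\cK$ be as in the introduction. We give $\cK$ a connective structure by Proposition \ref{prop:avg}.

\begin{theorem}\label{th:cx}
There is a 2-holomorphic multiplicative $T$-gerbe $\cG$ over $G$ with an isomorphism with connection $j^*\cG\cong\cK^\C$. Any 2-holomorphic $\cG'$ with $j^*\cG'\cong\cK^\C$ as smooth multiplicative gerbes is 2-holomorphically isomorphic to $\cG$.
\end{theorem}
\begin{proof}
By the polar decomposition, $G^n\cong K^n\times\R^{n\dim K}$, so Lemma \ref{lem:ext} applies to $K^n\subset G^n$. Extend the pairing of $\cK$ complex bilinearly to $\fg$. This extends $\mu$ and $\nu$ to $G$ and $G^2$.

Since $d\mu=0$, the gerbe $\cK^\C$ with its canonical curving extends to a gerbe $(\cG,\Theta)$ of curvature $\mu$. Since $d\nu=-\delta\mu$, the product extends, up to a flat 2-isomorphism, to an isomorphism $m$ of curvature $\nu$. Since $\delta\nu=0$, the two triple products have equal curvature. So the associator, transported along that 2-isomorphism, has a unique flat extension. The pentagon identity holds on $K^4$, hence on $G^4$ by uniqueness of extensions. Finally $\mu,\nu\in\Fil^2$, so these data form a multiplicative gerbe with 2-semiconnection. Remark \ref{rk:lift} makes it 2-holomorphic.

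Given $\cG'$, take an isomorphism $(\varphi,\alpha^\varphi):j^*\cG\to j^*\cG'$ and give it a connection by Proposition \ref{prop:avg}. By the uniqueness in Proposition \ref{prop:MC}, $\varphi$ has curvature zero with respect to $j^*\Theta$ and $j^*\Theta'$, and the two pairings agree on the Lie algebra of $K$. They are complex bilinear, so they agree on $\fg$. Thus $\mu=\mu'$ and $\nu=\nu'$. Lemma \ref{lem:ext} now extends $\varphi$ with curvature zero, and then extends $\alpha^\varphi$ together with its compatibility with the associators. The extension preserves the 2-semiconnections, and Remark \ref{rk:lift} applies again.
\end{proof}

\section{Principal 2-bundles and their connections}\label{sec:bun}

In this section $\cG$ is any multiplicative $T$-gerbe with connective structure over a Lie group $G$. We use the curving and pairing of Proposition \ref{prop:MC}.

\begin{definition}\label{def:bun}
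A \emph{$\cG$-bundle} over $M$ consists of a principal $G$-bundle $\pi:P\to M$, a $T$-gerbe $\cP$ on $P$, an isomorphism $\rho:p^*\cP\otimes g^*\cG\to(pg)^*\cP$, and a 2-isomorphism $\alpha^\rho:\rho\circ(\rho\otimes1)\Rightarrow\rho\circ(1\otimes m)$ over $P\times G^2$, subject to the pentagon identity over $P\times G^3$.

An \emph{isomorphism} consists of an isomorphism $u:P\to P'$, an isomorphism $\varphi:\cP\to u^*\cP'$, and a 2-isomorphism $\alpha^\varphi:\varphi\circ\rho\Rightarrow\rho'\circ(\varphi\otimes1)$ that intertwines $\alpha^\rho$ and $\alpha^{\rho'}$. A \emph{2-isomorphism}, defined when $u=u'$, is a 2-isomorphism $\varphi\Rightarrow\varphi'$ that intertwines $\alpha^\varphi$ and $\alpha^{\varphi'}$.

If the gerbes carry connective structures, their isomorphisms carry connections and all 2-isomorphisms are flat, we speak of bundles with \emph{connective structure}, or \emph{$\cG_\nabla$-bundles}.
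\end{definition}

\begin{definition}
A \emph{connection} on a $\cG_\nabla$-bundle is a connection $A$ on $P$ together with a curving $B$ on $\cP$ for which the curvature of $\rho$,
\[
c(B):=(pg)^*B-p^*B-g^*\Theta,
\]
equals $-R(A)$. An \emph{enhanced connection} is a connection together with a symmetric $\ft$-valued 2-tensor $\sg$ on $M$.
\end{definition}

This is the form of enhanced connection used in \cite[Theorem 5.7]{TD}. One may also combine $B$ and $\sg$ into a single curving with symmetric part $\pi^*\sg-\langle A\otimes A\rangle$, as in \cite[Definition 4.7]{TD}.

\begin{proposition}\label{prop:con}
\begin{enumerate}
\item Every $\cG$-bundle has a connective structure. Given connective structures on two $\cG$-bundles and an isomorphism between them, the connections on $\varphi$ that make $\alpha^\varphi$ flat form a non-empty affine space over $\Omega^1(M)$.
\item For each $A$, the curvings $B$ such that $(A,B)$ is a connection form a non-empty affine space over $\Omega^2(M)$. For each of them there is a unique $H\in\Omega^3(M)$ with $dB+CS(A)=\pi^*H$.
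\end{enumerate}
\end{proposition}
\begin{proof}
(1) Make arbitrary choices on $\cP$ and $\rho$. The defect of $\alpha^\rho$ is a 1-form on $P\times G^2$, and it is $\delta$-closed by the pentagon identity. By Lemma \ref{lem:desc} we can remove it by changing the connection on $\rho$. Similarly, the defect of $\alpha^\varphi$ is a $\delta$-closed 1-form on $P\times G$, and adding $\xi$ to the connection on $\varphi$ changes it by $\pm\delta\xi$. Lemma \ref{lem:desc} gives the claim.

(2) For any curving, flatness of $\alpha^\rho$ gives $\delta c(B)=(g_1,g_2)^*\nu$. So $c(B)+R(A)$ is $\delta$-closed by Lemma \ref{lem:cs}. Since $c(B+\beta)=c(B)+\delta\beta$, Lemma \ref{lem:desc} gives the first claim. If $c(B)=-R(A)$, then $\delta\,dB=g^*\mu-dR(A)=-\delta CS(A)$, which gives the second.
\end{proof}

The \emph{curvature} of $(A,B)$ is the pair $(F_A,H)$. Adding $\pi^*b$ to $B$ adds $db$ to $H$.

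\section{Holomorphic structures and the Chern correspondence}\label{sec:chern}

We return to $\cK$ and its complexification $\cG$ from Theorem \ref{th:cx}, and we identify $j^*\cG$ with $\cK^\C$. Write $\ft=\ft_\R\oplus i\ft_\R$, call a form \emph{real} if it is $\ft_\R$-valued, and put $d^c=i(\bar\partial-\partial)$. This operator preserves real forms.

\subsection{Complexification of 2-bundles}

Let $P_h\to X$ be a principal $K$-bundle, let $P=P_h\times_KG$, and let $l:P_h\to P$ be the inclusion.

\begin{proposition}\label{prop:res}
Restriction along $l$ is an equivalence from $\cG$-bundles with underlying bundle $P$ to $\cK^\C$-bundles with underlying bundle $P_h$, where isomorphisms cover the identity. The same holds with connective structures.
\end{proposition}
\begin{proof}
Gerbes, isomorphisms and 2-isomorphisms glue over open covers, with or without connective structures; that is, they form a 2-stack \cite[Theorem 3.3]{NS}. The assertion is therefore local on $X$, and we may assume that $P_h$ has a section $s$. Define $r:P\to G$ by $p=s(\pi p)r(p)$.

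The functor $s^*$ from $\cG$-bundles to gerbes on $X$ is an equivalence. Its inverse is $\cL\mapsto\pi^*\cL\otimes r^*\cG$, with the action given by $m$ and $\alpha$. Indeed, $s^*r^*\cG$ is pulled back from a point, hence trivial, while $(s\pi,r)^*\rho$ and $(s\pi,r,g)^*\alpha^\rho$ give a natural isomorphism $\pi^*s^*\cP\otimes r^*\cG\to\cP$. The same holds for $\cK^\C$-bundles, and $l^*$ commutes with these two equivalences.
\end{proof}

The \emph{complexification} of a $\cK$-bundle $\cP_h$ is the $\cG$-bundle $\cP$ with $l^*\cP\cong\cP_h^\C$. By Proposition \ref{prop:res} it exists, is unique up to isomorphism and is functorial, with or without connective structures.

Connections complexify as well. Let $A$ be the extension to $P$ of a connection $A_h$ on $P_h$. Then $l^*$ maps connections $(A,B)$ on $\cP$ to connections $(A_h,l^*B)$ on $\cP_h^\C$ with the same $H$. By Proposition \ref{prop:con}(2) it is an equivariant map of affine spaces over $\Omega^2(X)$, hence bijective. We write $(A,B_h^\C)$ for the preimage of $(A_h,B_h)$.

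\subsection{Semiconnections on 2-bundles}

Give $P$ a holomorphic structure $I$, meaning a complex structure for which $\pi$ and the action are holomorphic. Reading Definition \ref{def:bun} with $q$-holomorphic gerbes defines \emph{$q$-holomorphic $\cG$-bundles}. Reading it with gerbes with $q$-semiconnection defines \emph{$\cG$-bundles with $q$-semiconnection}. These two bicategories are equivalent, by Remark \ref{rk:lift} with $(\cP,\rho,\alpha^\rho)$ in place of $(\cG,m,\alpha)$.

For a $\cG_\nabla$-bundle $\cP$, let $\cD_q(\cP)$ be the set of $q$-semiconnections whose 1-forms are induced by the given connective structure. In \cite{TD} these sets are called $\cD$ and $\cD'$. A curving modulo $\Fil^q$ differs from a genuine curving by a global form modulo $\Fil^q$, so it is the class of a genuine curving. Hence
\begin{equation}\label{eq:D}
\cD_q(\cP)=\big\{(I,[B])\ \big|\ c(B)\equiv0,\ dB\equiv0\big\},
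\end{equation}
where $B$ is a curving on $\cP$, taken modulo $\Fil^q\Omega^2(P)$, and types refer to $I$.

A \emph{holomorphic structure with holomorphic connective structure} on $\cP$ is an isomorphism of $\cG_\nabla$-bundles from a 2-holomorphic bundle to $\cP$. Two are identified if they differ, up to 2-isomorphism, by a 2-holomorphic isomorphism. By the equivalence above, these structures are exactly the elements of $\cD_2(\cP)$.

A connection $(A,B')$ is \emph{compatible} with $(I,[B])$ if $A$ has type $(1,0)$ and $B'\in[B]$. In holomorphic cocycle data the second condition says that the local forms of $B'$ lie in $\Fil^q$.

\subsection{The correspondence}

We use the classical Chern correspondence \cite{KM,Singer} in the following form. For each holomorphic structure $I$ on $P$ there is a unique connection $A_h$ on $P_h$ whose extension $A$ has type $(1,0)$, and $I\mapsto A_h$ is a bijection onto the connections with $F_{A_h}^{0,2}=0$. We write $I(A_h)$ for its inverse.

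Recall also that $\sg\mapsto\omega=\sg(J\cdot,\cdot)$ identifies real symmetric tensors satisfying $\sg^{0,2}=0$ with real $(1,1)$-forms.

\begin{theorem}\label{th:chern}
Let $\cP_h$ be a $\cK_\nabla$-bundle over $X$ with complexification $\cP$.
\begin{enumerate}
\item The map $(A_h,B_h)\mapsto(I(A_h),[B_h^\C])$ induces a bijection
\[
\big\{(A_h,B_h)\ \big|\ F_{A_h}^{0,2}=0,\ H_h^{0,3}=0\big\}\big/\Omega^{1,1}(X,\ft_\R)\longrightarrow\cD_1(\cP).
\]
\item The map $(A_h,B_h,\sg)\mapsto(I(A_h),[B_h^\C-i\pi^*\omega])$ is a bijection from the enhanced connections solving \eqref{eq:main} onto $\cD_2(\cP)$.
\end{enumerate}
Thus the preimage of a semiconnection is characterized by compatibility with it of $(A,B_h^\C)$ in case (1), and of $(A,B_h^\C-i\pi^*\omega)$ in case (2).
\end{theorem}
\begin{proof}
By the classical correspondence we may fix $I$ and its Chern connection $A_h$. By Proposition \ref{prop:con}(2) there is a connection $(A_h,B_0)$ on $\cP_h$. Let $H_0$ be its 3-form curvature. The connections over $A_h$ are then $B_h=B_0+\pi^*b$ with $b$ real, and $H_h=H_0+db$.

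Every curving on $\cP$ has the form $B=B_0^\C+\beta$ with $\beta\in\Omega^2(P)$, and
\[
c(B)=\delta\beta-R(A),\qquad dB=d\beta+\pi^*H_0-CS(A).
\]
The forms $A$, $F_A$ and $\theta^R$ lie in $\Fil^1$, and the pairing is complex bilinear. Hence $R(A)$ and $CS(A)$ lie in $\Fil^2\subset\Fil^q$, and the conditions in \eqref{eq:D} read $\delta\beta\equiv0$ and $d\beta+\pi^*H_0\equiv0$. By Lemma \ref{lem:desc}, the first means that $\beta\equiv\pi^*\gamma$ for a unique class $[\gamma]$. So the part of $\cD_q(\cP)$ lying over $I$ is
\begin{equation}\label{eq:base}
\big\{[\gamma]\in\Omega^2(X)/\Fil^q\ \big|\ H_0+d\gamma\equiv0\big\}.
\end{equation}

Let $q=1$. Each class $[\gamma]$ has a real representative $b=\gamma^{0,2}+\overline{\gamma^{0,2}}$, unique up to real $(1,1)$-forms. The equation in \eqref{eq:base} is $H_h^{0,3}=0$. This proves (1).

Let $q=2$. Each class has a unique representative $b-i\omega$ with $b$ real and $\omega$ real of type $(1,1)$, namely
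\[
b=\gamma^{0,2}+\overline{\gamma^{0,2}}+\operatorname{Re}\gamma^{1,1},\qquad\omega=-\operatorname{Im}\gamma^{1,1}.
\]
The corresponding curving is $B_h^\C-i\pi^*\omega$, and
\[
H_0+d(b-i\omega)=H_h-d^c\omega-2i\partial\omega\equiv H_h-d^c\omega.
\]
The last form is real, and a real 3-form in $\Fil^2$ is zero. So the equation in \eqref{eq:base} is $H_h=d^c\omega$. This proves (2), and with it Theorem \ref{th:chernintro}.
\end{proof}

It remains to pass from sets to bicategories. Let $\mathbf H_1$ be the fibre product of holomorphic $\cG$-bundles and $\cK$-bundles over smooth $\cG$-bundles. Let $\mathbf H_2$ be the fibre product of 2-holomorphic $\cG$-bundles and $\cK_\nabla$-bundles over $\cG_\nabla$-bundles.

\begin{corollary}\label{cor:chern}
The bicategory $\mathbf H_q$ is equivalent to the following one. Its objects are $\cK_\nabla$-bundles with a class of connections as in Theorem \ref{th:chern}(1) if $q=1$, or with an enhanced connection solving \eqref{eq:main} if $q=2$. Its isomorphisms are those of $\cK_\nabla$-bundles that preserve these data, and its 2-isomorphisms are the flat ones.
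\end{corollary}
\begin{proof}
The bijections of Theorem \ref{th:chern} commute with isomorphisms of $\cK_\nabla$-bundles. They identify the bicategory in the statement with the bicategory $\mathbf D_q$ of $\cK_\nabla$-bundles equipped with an element of $\cD_q(\cP)$. In $\mathbf H_q$ we may replace holomorphic structures by semiconnections. For $q=2$ this gives exactly $\mathbf D_2$. For $q=1$ we must show that reducing the 1-forms modulo $\Fil^1$ is an equivalence $\mathbf D_1\to\mathbf H_1$. By Lemma \ref{lem:desc}, the proof of Proposition \ref{prop:con}(1) also works modulo $\Fil^1$.

Given an object of $\mathbf H_1$, choose a connective structure on $\cP_h$. The identity of $\cP$ has a connection modulo $\Fil^1$ from the given 1-forms to the chosen ones. Transporting $[B]$ along it yields an isomorphic object that comes from $\mathbf D_1$.

Now take two objects of $\mathbf D_1$ and an isomorphism of their $\cK$-bundles whose underlying map $P\to P'$ is holomorphic. Its connections form an affine space over $\Omega^1(X,\ft_\R)$. The connections modulo $\Fil^1$ on its complexification form one over $\Omega^{0,1}(X,\ft)$. Taking the $(0,1)$-part identifies these vector spaces, so the two kinds of connection correspond bijectively. On both sides the remaining condition is that the curvature be $\equiv0$.

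Finally, the defect of a 2-isomorphism of $\cK$-bundles is $\delta$-closed, so it is the pullback of a real 1-form $\eta$ on $X$. The defect of its complexification is the pullback of the same form. Since $\eta=0$ exactly when $\eta^{0,1}=0$, the 2-isomorphisms also agree.
\end{proof}

\appendix
\section{Gerbes in \v Cech terms}\label{ap}

We work with open covers up to refinement, and write $d\log f$ for the pullback of the Maurer--Cartan form of $T$. A \emph{$T$-gerbe} is a \v Cech 2-cocycle $\lambda$ of smooth $T$-valued functions. An \emph{isomorphism} $\lambda\to\lambda'$ is a 1-cochain $s$ with $\check\delta s=\lambda/\lambda'$. A \emph{2-isomorphism} $s\Rightarrow s'$ is a 0-cochain $t$ with $t_as_{ab}=s'_{ab}t_b$. A \emph{connective structure} $\Lambda$, a \emph{curving} $B$ and a \emph{connection} $\xi$ on $s$ are cochains of forms satisfying
\[
\check\delta\Lambda=d\log\lambda,\qquad B_a-B_b=d\Lambda_{ab},\qquad\xi_a-\xi_b=\Lambda_{ab}-\Lambda'_{ab}-d\log s_{ab}.
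\]
The curvature of $B$ is $dB_a$, the curvature of $(s,\xi)$ is $d\xi_a+B'_a-B_a$, and the defect of $t$ is $\xi'_a-\xi_a+d\log t_a$. In the holomorphic versions, the functions and the 1-forms are holomorphic.

More generally, let $\mathcal S$ be a complex of abelian sheaves on $M$ in non-negative degrees. Its total \v Cech 2-cocycles, 1-cochains and 0-cochains form a bicategory in which all morphisms are invertible. The isomorphism classes of objects form $\mathbb H^2(M,\mathcal S)$, the classes of automorphisms of an object form $\mathbb H^1(M,\mathcal S)$, and the 2-automorphisms of an isomorphism form $\mathbb H^0(M,\mathcal S)$. Here we use that \v Cech cochains compute hypercohomology on a manifold \cite[\S1.3]{Bry}. A map that is bijective on these three groups thus induces an equivalence. Both lemmas below are instances of this fact; for the first, compare \cite{Chat,Gual}.

\begin{lemma}\label{lem:dolb}
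Give a $q$-holomorphic gerbe the $q$-semiconnection with $B_a=0$, and with $\Lambda_{ab}=0$ if $q=1$. This defines an equivalence from $q$-holomorphic gerbes to smooth gerbes with $q$-semiconnection. It commutes with tensor products and holomorphic pullbacks.
\end{lemma}
\begin{proof}
The functor is induced by the inclusion of complexes
\[
\big(\mathcal O_T\to\Omega^1_{\mathrm{hol}}/\Fil^q\big)\longrightarrow\big(C^\infty_T\to\Omega^1/\Fil^q\to\Omega^2/\Fil^q\to\cdots\big).
\]
Through $\exp$, these are the quotients of $\Omega^\bullet_{\mathrm{hol}}/\Fil^q$ and $\Omega^\bullet/\Fil^q$ by the same constant sheaf $\ker\exp$ in degree zero. The inclusion is therefore a quasi-isomorphism, by the Dolbeault lemma in types $(r,\bullet)$ with $r<q$.
\end{proof}

In the next lemma gerbes carry connective structures and curvings, isomorphisms carry connections, and 2-isomorphisms are flat.

\begin{lemma}\label{lem:ext}
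Let $M=N\times\R^d$, and identify $N$ with $N\times\{0\}$.
\begin{enumerate}
\item If a closed 3-form $\kappa$ on $M$ restricts to the curvature of a gerbe on $N$, then that gerbe has an extension of curvature $\kappa$.
\item Let $(\cL,B)$ and $(\cL',B')$ be gerbes on $M$, and let $\sigma\in\Omega^2(M)$ satisfy $d\sigma=dB'-dB$. Every isomorphism over $N$ of curvature $\sigma|_N$ extends, up to 2-isomorphism, to one of curvature $\sigma$.
\item If two isomorphisms $\cL\to\cL'$ have equal curvature, every 2-isomorphism between their restrictions extends uniquely.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pull the gerbe back along the projection $r:M\to N$. The homotopy operator of the Poincar\'e lemma gives a 2-form $b$ with $db=\kappa-r^*(\kappa|_N)$ and $b|_N=0$. Add $b$ to the curving.

For (2) and (3), give $\cL'\otimes\cL^{-1}$ the curving $B'_a-B_a-\sigma$, whose curvature is zero. The isomorphisms of curvature $\sigma$ are its trivializations of curvature zero. Gerbes and isomorphisms of curvature zero form the bicategory of $C^\infty_T\to\Omega^1\to\Omega^2\to\cdots$. This complex resolves the constant sheaf $T$, so restriction to $N$ is an equivalence by homotopy invariance of $H^*(-,T)$.
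\end{proof}

\end{document}
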